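\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Learning to detect an oddball target\\ with bounded excess delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of $K$ processes has a distribution different from the one shared by the others, and both distributions are unknown. A decision maker observes one process per time slot and must locate the odd process with probability of false detection at most $\alpha$. For Poisson processes, Vaidhiyan and Sundaresan showed that the least expected stopping time is $(1+o(1))\log(1/\alpha)/D^*$, where $D^*$ is a relative entropy based constant. We show that it is $\log(1/\alpha)/D^*+O(1)$. In particular, learning the parameters costs no $\log\log(1/\alpha)$ term. A single policy attains this at every configuration, in any regular exponential family of finite dimension, and it switches between processes a bounded number of times on average.

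Our bound is non-asymptotic. On compact parameter sets, the additive term is $O(1/D^*)$ as long as $\log\log(1/\Delta)$ is at most a small multiple of $\log(1/\alpha)$, where $\Delta$ is the gap between the two means. Beyond that range the bound is of order $\log\log(1/\Delta)/D^*$, which cannot be improved. We also allow unequal error tolerances, and prove that bounded excess over the information bound is impossible for some very unequal ones.
\end{abstract}

\section{Introduction}
A decision maker faces $K\ge3$ independent processes. One of them, the odd process, has a distribution different from the one shared by the rest. Neither distribution is known, and only one process can be observed in each time slot. The aim is to name the odd process quickly, while keeping the probability of false detection below $\alpha$ whatever the two distributions may be.

Vaidhiyan and Sundaresan \cite{VS} posed this problem for Poisson processes as a model of visual search. They proved that the expected stopping time $E[\tau]$ is at least about $\log(1/\alpha)/D^*$, and gave a policy for which the ratio of the two tends to one. Their theorem leaves open the size of the difference, which we call the excess delay.

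There are two reasons to expect the excess delay to be unbounded. First, the true hypothesis has to beat $K-1$ equally strong rivals. With fixed sampling proportions, the $K-1$ log-likelihood ratios are about $\sqrt n$ apart after $n$ slots. Second, averaging the likelihood over a prior costs about $\frac12\log n$ for each unknown parameter. These losses are of order $\sqrt{\log(1/\alpha)}$ and $\log\log(1/\alpha)$.

We show that both can be avoided. Our policy satisfies
\begin{equation}\label{eq:intro}
\log\frac1\alpha-C\ \le\ D^*E[\tau]\ \le\ \max\Big\{\log\frac1\alpha+C,\ C\log\log\Big(e^e+\frac1\Delta\Big)\Big\}
\end{equation}
for every $\alpha\le1/4$. Here $\Delta$ is the gap between the odd and non-odd means, and $C$ is uniform when the means range over a compact set. The lower bound holds for all admissible policies.

The first loss is removed by observing each process until its own log-likelihood ratio crosses a prescribed level. The second is removed by a structural fact: the map from a configuration to its nearest wrong configuration is one-to-one and has a nonvanishing Jacobian. To reject a given wrong configuration, we may therefore use a prior concentrated near the one configuration to which it is nearest. Such a prior costs only a constant.

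\subsection{Prior Work}
Sequential testing with a choice of experiments goes back to Chernoff \cite{Chernoff}. Prabhu et al.\ \cite{PBGS1,PBGS2} extended \cite{VS} to vector exponential families, to switching costs and to more general hypotheses. Garivier and Kaufmann \cite{GK} treated best arm identification, and Degenne and Serr\'e \cite{DS} recently determined the optimal rate of bandit identification in general dominated models. Tsopelakos et al.\ \cite{TFM} treated anomaly identification with disjoint nonparametric classes. These results all concern the leading term. Non-asymptotic bounds for general identification problems were given by Degenne et al.\ \cite{DKM} and Poiani et al.\ \cite{PBC}, with remainders that grow at least like $\sqrt{\log(1/\alpha)}$.

Optimality to within a constant is known in several problems with finitely many states of nature. Keener \cite{Keener} and Lalley and Lorden \cite{LL} studied it for controlled experiments, and the idea of steering competing likelihood ratios so that they stay balanced comes from their work. Fellouris and Tartakovsky \cite{FT} obtained it for a finite composite alternative. Liu and Song \cite{LS} obtained it for multiple testing with known distributions and all streams observed; there the optimum itself can contain a $\sqrt{\log(1/\alpha)}$ term. For a simple null against a continuum of alternatives, Pollak \cite{Pollak} showed that a $\log\log(1/\alpha)$ term is unavoidable in the minimax sense. Chan and Lai \cite{CL} described how dimension enters the error probabilities of generalised likelihood ratio (GLR) tests.

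Our stopping rule uses the method of mixtures \cite{Robbins}. Priors that depend on the parameter under test appear, for example, in Kaufmann and Koolen \cite{KK}. Our two impossibility results adapt the arguments of Farrell \cite{Farrell} and Rissanen \cite{Rissanen}.

\subsection{Our Contribution}
\begin{itemize}
\item We replace the $o(\log(1/\alpha))$ remainder of \cite{VS,PBGS1} by $O(1)$. In contrast to \cite{Keener,LL,FT,LS}, every hypothesis here is a continuum.
\item The bound survives the addition of a switching cost. In \cite{PBGS1,PBGS2} this cost is negligible only to first order, and only as a switching rate is sent to zero.
\item We give the dependence on the gap $\Delta$, and show that the last term in (\ref{eq:intro}) has the correct order.
\item The main theorem of \cite{VS} requires the logarithms of the error tolerances to differ by $O(1)$. We allow them to differ by the square root of their size. We also show that some restriction is needed for bounded excess delay.
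\end{itemize}

\subsection{Organisation}
Section \ref{sec:model} sets up the problem. Section \ref{sec:converse} studies the nearest alternative and gives the lower bounds. Section \ref{sec:ach} presents the policy and the main theorem. Section \ref{sec:visual} specialises to visual search, and Section \ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

\section{Model}\label{sec:model}
Observations take values in $\mathbb R^d$. They follow a minimal exponential family with densities $\exp(\eta\cdot x-\Lambda(\eta))$ whose natural parameter space is open. We use the following standard facts \cite{Brown}. The set $\cM$ of means is open and convex, and the mean $\mu$ determines the density $p_\mu$. The convex conjugate $F$ of $\Lambda$ is smooth on $\cM$, its Hessian $F''$ is positive definite, and $\eta(\mu)=\nabla F(\mu)$. The relative entropy between $p_x$ and $p_y$ is
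\[
D(x\Vert y)=F(x)-F(y)-\eta(y)\cdot(x-y).
\]
For $N$ observations with sample mean $\bar x\in\cM$, the log-likelihood ratio of $p_y$ to $p_z$ is $N[D(\bar x\Vert z)-D(\bar x\Vert y)]$. The model of \cite{VS} is the Poisson family, with $d=1$.

Let $\Theta=\{(u,v)\in\cM^2:u\ne v\}$. In the configuration $\Psi=(i,\theta)$, with $\theta=(u,v)\in\Theta$, process $i$ has mean $\mu_i=u$ and every other process $k$ has mean $\mu_k=v$. The gap is $\Delta=|u-v|$. We put
\[
\ell=\ell(\Delta)=\log\log(e^e+1/\Delta)\ge1,\qquad \kappa=\frac{K-2}{K-1}.
\]
The successive observations of process $k$ are i.i.d.\ variables $X_{k,1},X_{k,2},\dots$, independent of the other processes. The mean of the first $n$ of them is $\bar x_k(n)$.

In each slot a policy uses the past either to choose a process to observe, or to stop and declare an index $\delta$. We write $\tau$ for the stopping time, with $\delta=0$ if $\tau=\infty$. The number of observations taken from process $k$ is $N_k$, and the number of changes of observed process is $S\le\tau$. Each change costs $\gamma\ge0$.

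Let $\alpha=(\alpha_1,\dots,\alpha_K)$ be a vector of positive tolerances with $\Vert\alpha\Vert=\max_k\alpha_k\le1/4$. The admissible policies are
\[
\Pi(\alpha)=\{\pi: P(\delta\ne i\mid (i,\theta))\le\alpha_i\text{ for all }i\text{ and all }\theta\in\Theta\}.
\]
We shall need
\[
b_j=\log\frac{K-1}{\alpha_j},\qquad b=\max_jb_j,\qquad \beta=b-\min_jb_j,\qquad \bar b_i=\frac1{K-1}\sum_{j\ne i}b_j .
\]

Throughout, $\cC$ is an arbitrary compact convex subset of $\cM$ with more than one point. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the family, $K$, $\gamma$ and $\cC$, and never on $\alpha$ or $\Delta$. The set $\cC$ is used only in the analysis: our policy does not depend on it, and is admissible over all of $\Theta$. Unless stated otherwise, $P$ and $E$ refer to the true configuration $(i,\theta)$.

\section{The converse - Lower bounds}\label{sec:converse}
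We first describe the wrong configuration that is hardest to rule out. Given $\theta=(u,v)\in\Theta$, we seek $t\in(0,1)$ such that $w=tu+(1-t)v$ satisfies
\begin{equation}\label{eq:balance}
D(u\Vert w)=\kappa D(v\Vert w).
\end{equation}
We then define
\[
D^*=D(u\Vert w),\qquad \lambda=\frac{\kappa t}{\kappa t+1-t},\qquad \Phi(u,v)=(v,w),
\]
together with the proportions $\lambda_i=\lambda$ and $\lambda_k=(1-\lambda)/(K-1)$ for $k\ne i$. Equation (\ref{eq:balance}) is from \cite[Appendix A]{VS}. What we add is the invertibility of $\Phi$.

\begin{proposition}\label{prop:geom}
\begin{enumerate}
\item[(a)] Equation (\ref{eq:balance}) has a unique solution $t$. The map $\Phi:\Theta\to\Theta$ is smooth and one-to-one, and $J=|\det\Phi'|$ is positive. The same holds if $\kappa$ is replaced by $1$.
\item[(b)] For $u,v\in\cC$ we have $c\le t\le1-c$, $J\ge c$ and $c\Delta^2\le D^*\le C\Delta^2$. The derivatives in $\theta$ satisfy $|\nabla w|\le C$, $|\nabla\lambda|\le C/\Delta$ and $|\nabla D^*|\le C\Delta$.
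\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:geom}.
\end{IEEEproof}

For $j\ne i$, let $\mu^{(j)}_k$ be the mean of process $k$ in the configuration $(j,\Phi(\theta))$. By (\ref{eq:balance}),
\begin{equation}\label{eq:equaliser}
\frac1{K-1}\sum_{j\ne i}D(\mu_k\Vert\mu_k^{(j)})=D^*\qquad\text{for every }k.
\end{equation}
So, whatever the sampling proportions, some wrong configuration has relative entropy rate at most $D^*$. The proportions $\lambda_k$ achieve rate $D^*$ against all wrong configurations, because
\begin{equation}\label{eq:weight}
\frac{\lambda_i}{\lambda_i+(K-2)\lambda_k}=t\qquad(k\ne i)
\end{equation}
and $tD(u\Vert y)+(1-t)D(v\Vert y)$ is least at $y=w$. Thus $D^*$ is the max-min constant of \cite{VS}.

The lower bounds use the following form of the change of measure inequality of Kaufmann et al.\ \cite{KCG}.

\begin{lemma}\label{lem:com}
Let $Q$ be the law under which process $k$ has mean $\mu_k'\in\cM$.
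\begin{enumerate}
\item[(a)] If $E[\tau]<\infty$ and the event $\cE\subseteq\{\tau<\infty\}$ is determined at time $\tau$, then
\[
\sum_kE[N_k]D(\mu_k\Vert\mu_k')\ge P(\cE)\log\frac1{Q(\cE)}-\log2 .
\]
\item[(b)] If all the $\mu_k'$ are equal and $\pi\in\Pi(\alpha)$, then $Q(\delta=i)\le\alpha_j$ whenever $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $W$ be the log-likelihood ratio of $P$ to $Q$ at time $\tau$. By Wald's identity the left side in (a) is $E[W]$. We have $E[e^{-W}1_\cE]=Q(\cE)$ and $E[e^{-W}1_{\cE^c}]\le1$. Jensen's inequality on $\cE$ and on $\cE^c$ gives (a).

For (b), call the common mean $v$. The probability of $\{\tau\le n,\delta=i\}$ is continuous in the means, and it is at most $\alpha_j$ under $(j,u,v)$. Let $u\to v$ and then $n\to\infty$.
\end{IEEEproof}

The next bound is essentially that of \cite{VS}, with the individual tolerances retained.

\begin{proposition}\label{prop:lower}
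Every $\pi\in\Pi(\alpha)$ satisfies $D^*E[\tau]\ge(1-\alpha_i)\big(\bar b_i-\log(K-1)\big)-\log2$.
\end{proposition}
\begin{IEEEproof}
Apply Lemma \ref{lem:com}(a) to $(j,\Phi(\theta))$ and $\cE=\{\delta=i\}$. Average over $j\ne i$ and use (\ref{eq:equaliser}).
\end{IEEEproof}

We shall match this bound to within a constant. Two further lower bounds show how far such a statement can go. The first says that the constant cannot be uniform over all gaps.

\begin{proposition}\label{prop:gap}
Let $\Delta_0$ be sufficiently small. For every $\alpha$ and every $\pi\in\Pi(\alpha)$, there is a configuration with $u,v\in\cC$ and $\Delta\ge\Delta_0$ at which $D^*E[\tau]\ge c\,\ell(\Delta_0)$.
\end{proposition}

The second concerns very unequal tolerances. For these, the information bound suggested by Lemma \ref{lem:com}(a) is
\[
T^*(\alpha,\Psi)=\min\Big\{\sum_kn_k:\ n_k\ge0,\ \ \sum_kn_kD(\mu_k\Vert\mu_k')\ge\log\frac1{\alpha_j}\ \text{ for all }\Psi'=(j,\theta')\text{ with }j\ne i\Big\},
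\]
where $\mu'_k$ are the means in $\Psi'$. One might hope to attain $T^*+O(1)$ for all tolerance vectors. This is false. Let $t^\circ,w^\circ,D^\circ$ be defined like $t,w,D^*$, but with $\kappa$ replaced by $1$.

\begin{proposition}\label{prop:unequal}
Let $K\ge4$, $\alpha_K=e^{-a}$, and $\alpha_j=e^{-a/2}$ for $j<K$. Let $\mathcal O\subseteq\Theta$ be open and nonempty. There is a constant $C_{\mathcal O}$ such that, for all large $a$ and every $\pi\in\Pi(\alpha)$, some $\Psi=(1,\theta)$ with $\theta\in\mathcal O$ satisfies
\[
D^\circ\big(E[\tau]-T^*(\alpha,\Psi)\big)\ge\frac d2\log a-d\log\log a-C_{\mathcal O}.
\]
\end{proposition}

Both propositions are proved in Appendix \ref{app:conv}. In Proposition \ref{prop:unequal}, a $d$-dimensional family of configurations shares one nearest alternative and must share its error budget. The injectivity of $\Phi$ rules this out when the tolerances are equal.

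\section{Achievability - Localised mixtures and level crossing}\label{sec:ach}
We define the test statistic first. Let $f_n(i,\theta)$ be the likelihood of the first $n$ observations under $(i,\theta)$. Fix the probability densities
\[
q_1(z)\propto(1+|z|)^{-2d-1},\qquad q_2(z)\propto|z|^{-2d}(1+\log^2|z|)^{-1}
\]
on $\mathbb R^{2d}$. Both decrease with $|z|$. For $\theta'=(u',v')\in\Theta$, let $\rho=|u'-v'|/\sqrt b$ and
\begin{equation}\label{eq:h}
h_{\theta'}(z)=\frac13\Big[\rho^{-2d}q_1\Big(\frac{z-\theta'}\rho\Big)+q_2(z-\theta')+q_1(z)\Big].
\end{equation}
The first term is concentrated near $\theta'$, on the scale of the final estimation error. The other two handle values of $\theta'$ that fit the data badly. We pull this density back through $\Phi$ and set, for $j\ne i$,
\begin{equation}\label{eq:Z}
M^{ij}_n(\theta')=\int_\Theta\frac{f_n(i,\vartheta)}{f_n(j,\theta')}\,h_{\theta'}(\Phi(\vartheta))\,J(\vartheta)\,d\vartheta,
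\qquad Z_{ij}(n)=\inf_{\theta'\in\Theta\cap\mathbb Q^{2d}}\log M^{ij}_n(\theta').
\end{equation}
With a fixed prior, $Z_{ij}$ would be the modified GLR of \cite{VS}. We call the index $i$ \emph{certified} at time $n$ if $Z_{ij}(n)\ge b_j$ for all $j\ne i$.

The policy also needs preliminary estimates. Let $\bar x_k$ be the current sample mean of process $k$, and let $\bar x_{-k}$ be the pooled mean of the observations from all other processes. Put $\psi(\theta)=D^*/\min_k\lambda_k$ on $\Theta$, and $\psi=0$ off $\Theta$. Define
\begin{equation}\label{eq:est}
\hat\imath=\arg\max_k|\bar x_k-\bar x_{-k}|,\qquad\hat\theta=(\hat u,\hat v)=(\bar x_{\hat\imath},\bar x_{-\hat\imath}),\qquad\hat\psi=\psi(\hat\theta).
\end{equation}
Ties, here and below, go to the smallest index.

\begin{quote}
\emph{Policy} $\pi_L(\alpha)$

\emph{Phase 1 (pilot).} Observe each process $m_0=\lceil\sqrt b\rceil$ times and compute $\hat\psi$. Put $m_1=\max\{m_0,\lceil b/(8+8\hat\psi)\rceil\}$ and $m_{r+1}=2m_r$ for $r\ge1$. For $r=1,2,\dots$, bring the processes up to $m_r$ observations each and recompute (\ref{eq:est}). In every round the processes are taken one after another. End the phase at the first $r\ge1$ with $m_r\hat\psi\ge b/8$. Put $m=m_r$ and freeze the estimates.

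\emph{Phase 2 (levels).} Let $\hat\mu_k$, $\hat w$ and $\hat\lambda$ be the values of $\mu_k$, $w$ and $\lambda$ at $(\hat\imath,\hat\theta)$. Define
\[
Y_k(n)=\sum_{l=1}^n\log\frac{p_{\hat\mu_k}(X_{k,l})}{p_{\hat w}(X_{k,l})},\qquad
y_k(s)=\begin{cases}\hat\lambda(\bar b_{\hat\imath}+s),&k=\hat\imath,\\[1mm] \dfrac{1-\hat\lambda}{K-2}(\bar b_{\hat\imath}+s)+\bar b_{\hat\imath}-b_k,&k\ne\hat\imath.\end{cases}
\]
Run rounds $s=0,1,\dots,\lfloor b\rfloor$. In round $s$, take the processes one after another, and observe process $k$ for as long as $Y_k(N_k)\le y_k(s)$. If an index is certified at the end of a round, stop and declare it. Go to Phase 3 after the last round, or as soon as an observation would take some $N_k$ above $\bar m=\min\{bm,\,3b/D^*(\hat\theta)\}$.

\emph{Phase 3 (fallback).} Bring all the counts up to the largest one, and then observe the processes cyclically. If an index is certified at the end of a cycle, stop and declare it.
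\end{quote}

The levels are chosen so that
\begin{equation}\label{eq:levels}
\sum_{k\ne j}y_k(s)=b_j+s\qquad\text{for all }j\ne\hat\imath.
\end{equation}
Hence all $K-1$ plug-in log-likelihood ratios reach their thresholds together, apart from overshoots.

We now state the properties of the policy. The first is a rough bound, which in particular shows that the policy stops almost surely at every configuration.

\begin{proposition}\label{prop:rough}
Under $\pi_L(\alpha)$, if $u,v\in\cC$, then $(E[\tau^2])^{1/2}\le C(b+\ell)/\Delta^2$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:rough}.
\end{IEEEproof}

\begin{proposition}\label{prop:adm}
For every $\alpha$, we have $\pi_L(\alpha)\in\Pi(\alpha)$.
\end{proposition}
\begin{IEEEproof}
Since $\Phi$ is one-to-one, the change of variables formula gives $\int_\Theta h_{\theta'}(\Phi(\vartheta))J(\vartheta)\,d\vartheta\le1$. So under $(j,\theta')$, the process $M^{ij}_n(\theta')$ is a nonnegative martingale that starts at or below $1$. If $\theta'$ is rational, declaring $i\ne j$ requires this martingale to reach $e^{b_j}$. Ville's maximal inequality gives
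\[
P(\tau\le n,\delta=i\mid(j,\theta'))\le e^{-b_j}=\frac{\alpha_j}{K-1}.
\]
The left side is continuous in $\theta'$, so the bound holds on all of $\Theta$. Let $n\to\infty$, sum over $i\ne j$, and use the fact that $\tau$ is almost surely finite.
\end{IEEEproof}

The next proposition is the main estimate. It places no condition on the tolerances.

\begin{proposition}\label{prop:upper}
Under $\pi_L(\alpha)$, if $u,v\in\cC$, then
\[
D^*E[\tau+\gamma S]\le\max\Big\{\bar b_i+C\Big(1+\frac{\beta^2}b\Big),\ C\ell(\Delta)\Big\}.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:upper}.
\end{IEEEproof}

Putting the converse and the achievability results together gives our main theorem.

\begin{thm}\label{thm:main}
The policy $\pi_L=\pi_L(\alpha)$ belongs to $\Pi(\alpha)$ and has the following properties.
\begin{enumerate}
\item[(i)] Suppose that all the tolerances equal $\alpha_0\le1/4$. At every configuration with $u,v\in\cC$,
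\[
\log\frac1{\alpha_0}-C\le D^*\inf_{\pi\in\Pi(\alpha)}E^\pi[\tau]\le D^*E^{\pi_L}[\tau+\gamma S]\le\max\Big\{\log\frac1{\alpha_0}+C,\ C\ell(\Delta)\Big\}.
\]
\item[(ii)] Fix any configuration $(i,\theta)$, and let $\Vert\alpha\Vert\to0$ in such a way that $\beta=O(\sqrt b)$. Then both $\inf_{\pi\in\Pi(\alpha)}E^\pi[\tau]$ and $E^{\pi_L}[\tau+\gamma S]$ equal
\[
\frac1{(K-1)D^*}\sum_{j\ne i}\log\frac1{\alpha_j}+O(1).
\]
Moreover, $E^{\pi_L}[S]=O(1)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Admissibility is Proposition \ref{prop:adm}. In both parts $\alpha_ib\le(K-1)be^{\beta-b}$ is bounded, so the lower bound of Proposition \ref{prop:lower} is $\bar b_i-O(1)$. Proposition \ref{prop:upper} gives the upper bounds; in (ii) we take any $\cC$ that contains $u$ and $v$. For the last claim, take $\gamma=1$ and subtract the lower bound on $E[\tau]$.
\end{IEEEproof}

The hypothesis of the main theorem of \cite{VS} is that $\Vert\alpha\Vert/\min_k\alpha_k$ stays bounded, that is, $\beta=O(1)$. Part (ii) therefore contains the optimal rate found there.

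Part (i) and Proposition \ref{prop:gap} also settle the worst case over small gaps. For small $\Delta_0$, consider the least achievable value of $\sup D^*E[\tau]$, the supremum being over $u,v\in\cC$ with $\Delta\ge\Delta_0$. It equals $\log(1/\alpha_0)+O(1)$ when $\ell(\Delta_0)\le c\log(1/\alpha_0)$. Otherwise it is of exact order $\ell(\Delta_0)$.

\section{Application to Visual Search}\label{sec:visual}
In the visual search model of \cite{VS}, an image drives $d$ independent Poisson neurons, and a change of observed process is a shift of gaze. This is an exponential family with $\cM=(0,\infty)^d$ and
\[
D(x\Vert y)=\sum_{l=1}^d\big(x_l\log(x_l/y_l)-x_l+y_l\big).
\]
Theorem \ref{thm:main} therefore applies, and it sharpens the interpretation of $D^*$ as a neuronal dissimilarity index. An ideal observer who knows neither image is slower than one who is told both images by only a bounded expected number of slots, however small $\alpha$ is. Indeed, the informed observer must still identify the location, and we may take the possible configurations for that observer to be $(i,\theta)$ and the $K-1$ configurations $(j,\Phi(\theta))$, to which the proof of Proposition \ref{prop:lower} applies unchanged. The comparison is thus with an observer who is told the true image pair and its nearest confusable pair, and not with one who can exclude the latter. The number $d$ of neurons and the cost of shifting gaze affect the bounded term, but do not create a term that grows as $\alpha\to0$.

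\section{Conclusion}\label{sec:concl}
We determined the least expected time to detect an odd process with unknown parameters, up to an additive constant, in every regular exponential family. We also found the order of the unavoidable penalty for small gaps.

Three questions remain. We have not optimised the constant $C$, or traced its dependence on $K$ and $d$. The statistic (\ref{eq:Z}) involves an infimum of integrals, and a cheaper rule with the same guarantee would be useful. Finally, when $\beta$ is much larger than $\sqrt b$, our upper and lower bounds no longer match to within a constant. Proposition \ref{prop:unequal} shows that new terms can appear there, but we have not determined them in general.

\appendices
\section{Preliminaries and Proof of Proposition \ref{prop:geom}}\label{app:geom}
Choose $\epsilon_0\in(0,1]$ so that the closed $\epsilon_0$-neighbourhood $\cC^+$ of $\cC$ lies in $\cM$. It is compact and convex. The derivatives of $D$ are $\nabla_xD(x\Vert y)=\eta(x)-\eta(y)$ and $\nabla_yD(x\Vert y)=F''(y)(y-x)$. Hence, for $x,y\in\cC^+$,
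\begin{equation}\label{eq:F1}
c|x-y|^2\le D(x\Vert y)\le C|x-y|^2,\qquad|\nabla_xD(x\Vert y)|+|\nabla_yD(x\Vert y)|\le C|x-y|.
\end{equation}
The function $D(x\Vert\cdot)$ increases along rays from $x$. Applying (\ref{eq:F1}) on a slightly larger compact set, we get
\begin{equation}\label{eq:F2}
D(x\Vert y)\ge c\min\{|x-y|,1\}^2\qquad(x\in\cC^+,\ y\in\cM).
\end{equation}

For $\mu_k\in\cC$, each centred coordinate of $X_{k,1}$ has moment generating function at most $e^{Cz^2}$ for $|z|\le c$. Apply Ville's inequality to the corresponding exponential supermartingales, with $|z|$ a small multiple of $x$. For $0<x\le1$ and $n>0$, this gives
\begin{equation}\label{eq:F3}
P\big(|\bar x_k(n')-\mu_k|>x\text{ for some }n'\ge n\big)\le Ce^{-cnx^2}.
\end{equation}

\begin{IEEEproof}[Proof of Proposition \ref{prop:geom}]
The argument works for any $\kappa\in[1/2,1]$. Put $w_t=tu+(1-t)v$ and $g(t)=(u-v)^{\mathsf T}F''(w_t)(u-v)>0$. Then
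\begin{equation}\label{eq:int}
D(u\Vert w_t)=\int_t^1(1-z)g(z)\,dz,\qquad D(v\Vert w_t)=\int_0^tzg(z)\,dz.
\end{equation}
The function $\varphi=D(u\Vert w_t)-\kappa D(v\Vert w_t)$ is positive at $t=0$ and negative at $t=1$, and
\[
\partial_t\varphi=-(1-t+\kappa t)g(t)<0.
\]
So it has a unique zero, which is smooth in $\theta$ by the implicit function theorem.

Given $(v,w)$, the point $u$ lies on the ray from $w$ that points away from $v$. The function $D(\cdot\Vert w)$ is strictly increasing along this ray, so (\ref{eq:balance}) determines $u$. Thus $\Phi$ is one-to-one.

Next, $J=|\det\partial_uw|$ and $\partial_uw=tI+(u-v)(\nabla_ut)^{\mathsf T}$. This matrix has the eigenvector $u-v$, with eigenvalue $\chi=t+(u-v)\cdot\nabla_ut$, and its determinant is $t^{d-1}\chi$. Differentiating (\ref{eq:balance}) with respect to $u$ in the direction $u-v$ gives
\[
(\eta(u)-\eta(w))\cdot(u-v)=\chi\,(1-t+\kappa t)g(t).
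\]
Therefore
\begin{equation}\label{eq:J}
J=\frac{t^{d-1}\int_t^1g(z)\,dz}{(1-t+\kappa t)g(t)}>0,
\end{equation}
which completes (a).

For $u,v\in\cC$ we have $c\Delta^2\le g\le C\Delta^2$. By (\ref{eq:balance}) and (\ref{eq:int}), $(1-t)^2$ and $t^2$ are then comparable. The bounds on $t$, $D^*$ and $J$ follow from this, (\ref{eq:int}) and (\ref{eq:J}). Finally, $|\partial_t\varphi|\ge c\Delta^2$, and $|\nabla_\theta\varphi|\le C\Delta$ by (\ref{eq:F1}). Hence $|\nabla t|\le C/\Delta$, and the chain rule gives the remaining bounds.
\end{IEEEproof}

We shall apply part (b) to $\cC^+$. On the convex set $\{\vartheta\in(\cC^+)^2:|\vartheta-\theta|\le\Delta/4\}$, the gap lies between $\Delta/2$ and $2\Delta$. So on this set,
\begin{equation}\label{eq:lip}
\Phi,\ \lambda,\ D^*,\ \psi\ \text{ are Lipschitz with constants }\ C,\ C/\Delta,\ C\Delta,\ C\Delta\ \text{ respectively.}
\end{equation}
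Also $D^*\le\psi\le CD^*$ on $\Theta\cap(\cC^+)^2$.

\section{Proofs of Propositions \ref{prop:gap} and \ref{prop:unequal}}\label{app:conv}
\subsection{Proof of Proposition \ref{prop:gap}}
Fix $v\in\cC$ and a unit vector $z$ such that $v+xz\in\cC$ for small $x>0$. Let $\nu$ be the largest integer with $\nu^{-\nu}\ge\Delta_0$. Then $\nu$ is large and $\log\nu\ge c\,\ell(\Delta_0)$. For $1\le r\le\nu$, put $u_r=v+\nu^{-r}z$ and $D_r=D(u_r\Vert v)$. Let $P_r$ and $E_r$ refer to $(1,u_r,v)$, and let $Q$ be the law with all means equal to $v$. Since $D^*(u_r,v)\ge cD_r$, it suffices to show that $D_rE_r[\tau]>\frac18\log\nu$ for some $r$. Suppose not.

Define
\[
\cE_r=\Big\{\delta=1,\ \frac1{32D_r}<\tau\le\frac{\log\nu}{D_r}\Big\}.
\]
These events are disjoint, because $D_{r+1}/D_r\le C\nu^{-2}$. On the first $1/(32D_r)$ slots, the relative entropy between $P_r$ and $Q$ is at most $1/32$. By Pinsker's inequality and Lemma \ref{lem:com}(b),
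\[
P_r\big(\delta=1,\ \tau\le1/(32D_r)\big)\le\tfrac14+\tfrac18 .
\]
Markov's inequality gives $P_r(\tau>(\log\nu)/D_r)\le\frac18$, and $P_r(\delta=1)\ge\frac34$. Hence $P_r(\cE_r)\ge\frac14$.

By disjointness, some $r$ has $Q(\cE_r)\le1/\nu$. For this $r$, Lemma \ref{lem:com}(a) gives $D_rE_r[\tau]\ge\frac14\log\nu-\log2$. This is a contradiction for large $\nu$.\hfill\IEEEQED

\subsection{Proof of Proposition \ref{prop:unequal}}
We first check that $T^*\le a/D^\circ$. Take $n_1=t^\circ a/D^\circ$ and $n_K=0$, and divide $(1-t^\circ)a/D^\circ$ equally among the other $K-2$ processes. We have $t^\circ D(u\Vert y)+(1-t^\circ)D(v\Vert y)\ge D^\circ$ for all $y$, so the constraints with $j=K$ hold. For $1<j<K$, omitting process $j$ leaves a fraction $(K-3)/(K-2)\ge1/2$ of the non-odd observations. So those constraints hold as well.

We may assume that $\mathcal O$ has compact closure in $\Theta$. Constants in the rest of this proof depend on $\mathcal O$. Since $w^\circ$ is symmetric in $u$ and $v$, Proposition \ref{prop:geom}(a) shows that $(u,v)\mapsto(u,w^\circ)$ is an open map. So there are a point $w_0$ and a ball $B\subset\mathbb R^d$ such that each $u\in B$ has a partner $v$ with $(u,v)\in\mathcal O$ and $w^\circ(u,v)=w_0$.

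Put $x=(\log a)/\sqrt a$. Choose $\nu\ge cx^{-d}$ points $u_r\in B$ at mutual distances greater than $2x$, with partners $v_r$. Let $P_r$ and $E_r$ refer to $(1,u_r,v_r)$. Take $n_1=\lceil ca\rceil$, with $c$ so small that $n_1D(u_r\Vert v_r)\le a/4$ for all $r$. The events
\[
\cE_r=\{\delta=1,\ N_1\ge n_1,\ |\bar x_1(n_1)-u_r|\le x\}
\]
are disjoint and are determined at time $\tau$.

We claim that $P_r(\cE_r)\ge1-C/a$. First, $P_r(\delta\ne1)\le e^{-a/2}$. Next, by (\ref{eq:F3}), the last condition in $\cE_r$ fails with probability at most $Ce^{-c\log^2a}$. Finally, let $Q_r$ be the law with all means equal to $v_r$. The log-likelihood ratio of $P_r$ to $Q_r$ involves only process 1. By Kolmogorov's inequality, it exceeds $a/2$ within $n_1$ observations of that process with probability at most $C/a$. Changing measure and using Lemma \ref{lem:com}(b) with $j=K$,
\[
P_r(\delta=1,\ N_1<n_1)\le C/a+e^{a/2}Q_r(\delta=1)\le C/a+e^{-a/2}.
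\]
This proves the claim.

Now let $Q$ have all means equal to $w_0$. Then $Q(\delta=1)\le e^{-a}$, so some $r$ has $Q(\cE_r)\le e^{-a}/\nu$. Since $D(u_r\Vert w_0)=D(v_r\Vert w_0)=D^\circ$, Lemma \ref{lem:com}(a) gives
\[
D^\circ E_r[\tau]\ge(1-C/a)(a+\log\nu)-\log2\ge a+\frac d2\log a-d\log\log a-C.
\]
Together with $D^\circ T^*\le a$, this proves the proposition.\hfill\IEEEQED

\section{Properties of the policy $\pi_L$}
In this appendix the true configuration is $(i,\theta)$, with $u,v\in\cC$. Note that $\Delta\le C$.

\subsection{Two deterministic lemmas}
\begin{lemma}\label{lem:pilot}
Suppose that $|\bar x_k-\mu_k|\le x\le\epsilon_0$ for all $k$, and that all the counts are equal. Then the estimates (\ref{eq:est}) satisfy $|\hat\psi-\psi(\theta)|\le C(\Delta x+x^2)$. If also $x\le\Delta/16$, then $\hat\imath=i$ and $|\hat\theta-\theta|\le2x$.
\end{lemma}
\begin{IEEEproof}
Let $x\le\Delta/16$. Then $|\bar x_i-\bar x_{-i}|\ge\Delta-2x$, while $|\bar x_k-\bar x_{-k}|\le\Delta/2+2x$ for $k\ne i$. So $\hat\imath=i$ and $|\hat\theta-\theta|\le2x$, and (\ref{eq:lip}) bounds $|\hat\psi-\psi(\theta)|$. If $x>\Delta/16$, both $\theta$ and $\hat\theta$ lie in $(\cC^+)^2$ and have gaps at most $18x$. Then $\hat\psi$ and $\psi(\theta)$ are both at most $Cx^2$.
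\end{IEEEproof}

The next lemma compares $Z_{ij}$ with the ordinary GLR. At time $n$, let $\theta^j=(\bar x_j,\bar x_{-j})$. When $\theta^j\in\cM^2$, it is the maximum likelihood estimate under hypothesis $j$, and for $\theta'=(u',v')$,
\begin{equation}\label{eq:mle}
\log\frac{f_n(j,\theta^j)}{f_n(j,\theta')}=N_jD(\bar x_j\Vert u')+(n-N_j)D(\bar x_{-j}\Vert v').
\end{equation}
Put $G_j=\log f_n(i,\theta^i)-\log f_n(j,\theta^j)$.

\begin{lemma}\label{lem:stat}
Fix $c_1\in(0,1)$, and let constants depend on $c_1$ as well. There are $\epsilon_1>0$ and $C_1$ with the following property. Suppose that at time $n$ we have $n\Delta^2\ge C_1$, and that $N_k\ge c_1n$ and $|\bar x_k-\mu_k|\le\epsilon_1\Delta$ for all $k$. Let $j\ne i$.
\begin{enumerate}
\item[(a)] We have $Z_{ij}(n)\ge cn\Delta^2-2\ell-C$.
\item[(b)] Suppose also that $b\ge C_1\ell$, that $c_1b\le n\Delta^2\le b/c_1$, and that $|\Phi(\theta^i)-\theta^j|\le U/\sqrt n$ for some $U\ge1$. Then $Z_{ij}(n)\ge G_j-C(1+\log U)$.
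\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $B$ be the ball of radius $n^{-1/2}$ about $\theta^i$. For small $\epsilon_1$ and large $C_1$, it lies in the set on which (\ref{eq:lip}) holds. Its volume is $cn^{-d}$. On $B$ we have $J\ge c$, and $f_n(i,\vartheta)\ge cf_n(i,\theta^i)$ by (\ref{eq:mle}) and (\ref{eq:F1}).

Fix $\theta'\in\Theta$ and put $\zeta=|\theta'-\theta^j|$. Restrict the integral in (\ref{eq:Z}) to $B$, and apply (\ref{eq:mle}) and (\ref{eq:F2}) to the denominator. This gives
\begin{equation}\label{eq:basic}
\log M^{ij}_n(\theta')\ge G_j+cn\min\{\zeta,1\}^2+\log\Big(n^{-d}\inf_{\vartheta\in B}h_{\theta'}(\Phi(\vartheta))\Big)-C.
\end{equation}

If $\zeta>1$, the third term of (\ref{eq:h}) bounds the infimum below by $c$, and $cn-d\log n\ge cn/2-C$.

If $\zeta\le1$, note that $\theta^j$ and $\Phi(B)$ lie within $C\Delta$ of $(v,v)$. So $|\Phi(\vartheta)-\theta'|\le C(\zeta+\Delta)$ on $B$, and the second term of (\ref{eq:h}) bounds the infimum below by $c(\zeta+\Delta)^{-2d}e^{-2\ell}$. Moreover,
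\[
n(\zeta+\Delta)^2\le2(1+n\zeta^2)(1+n\Delta^2),\qquad cn\zeta^2-d\log(1+n\zeta^2)\ge cn\zeta^2/2-C.
\]
In both cases, therefore,
\begin{equation}\label{eq:far}
\log M^{ij}_n(\theta')\ge G_j+cn\min\{\zeta,1\}^2-d\log(1+n\Delta^2)-2\ell-C.
\end{equation}

For (a), pick $k\notin\{i,j\}$. Comparing both likelihoods in $G_j$ with the one that gives each process its own sample mean, we get
\begin{align*}
G_j&=\sum_{l\ne j}N_lD(\bar x_l\Vert\bar x_{-j})-\sum_{l\ne i}N_lD(\bar x_l\Vert\bar x_{-i})\\
&\ge N_iD(\bar x_i\Vert\bar x_{-j})+N_kD(\bar x_k\Vert\bar x_{-j})-Cn\epsilon_1^2\Delta^2\\
&\ge cn|\bar x_i-\bar x_k|^2-Cn\epsilon_1^2\Delta^2 .
\end{align*}
This is at least $cn\Delta^2$ for small $\epsilon_1$, and (a) follows from (\ref{eq:far}).

For (b), first let $\zeta\ge c_1\Delta/8$. Then (\ref{eq:far}) is at least $G_j+cb-C\log b-2\ell-C$. Since $b\ge C_1\ell\ge C_1$, this is at least $G_j$ for large $C_1$.

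Now let $\zeta<c_1\Delta/8$. Process $i$ has weight at least $c_1$ in $\bar x_{-j}$, so the gap of $\theta^j$ lies in $[c_1\Delta/2,2\Delta]$ for small $\epsilon_1$. The gap of $\theta'$ then lies in $[c_1\Delta/4,3\Delta]$, and hence $c\le\rho\sqrt n\le C$. By (\ref{eq:lip}), $|\Phi(\vartheta)-\theta'|\le\zeta+(U+C)/\sqrt n$ on $B$. The first term of (\ref{eq:h}) now gives
\[
n^{-d}\inf_{\vartheta\in B}h_{\theta'}(\Phi(\vartheta))\ge c\,(U+\sqrt n\,\zeta)^{-2d-1}.
\]
Since $\zeta\le C$, the right side of (\ref{eq:basic}) is at least
\[
G_j+cn\zeta^2-C\log(1+\sqrt n\,\zeta)-C\log U-C\ \ge\ G_j-C(1+\log U).
\]
Taking the infimum over $\theta'$ proves (b).
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:rough}}\label{app:rough}
Write $\psi=\psi(\theta)$, and let $\Vert\cdot\Vert_p$ denote the $L^p$ norm. Take $c_1=1/K$ in Lemma \ref{lem:stat}. Decrease $\epsilon_1$, if necessary, so that Lemma \ref{lem:pilot} applies with $x=\epsilon_1\Delta$ and gives $\hat\psi\ge\psi/2$. Let $\sigma$ be the least positive integer such that $|\bar x_k(n)-\mu_k|\le\epsilon_1\Delta$ for all $k$ and all $n\ge\sigma$. By (\ref{eq:F3}), $\Vert\sigma\Vert_4\le C/\Delta^2$.

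Phase 1 ends at the latest when $m_r\ge\max\{\sigma,b/(4\psi)\}$, and $m_1\le2b$. Hence $m\le C(\sigma+b/\Delta^2)$, and $\Vert m\Vert_4\le Cb/\Delta^2$.

Let $\mathcal H$ be the event that $|\bar x_k(n)-\mu_k|\le\epsilon_0$ for all $k$ and all $n\ge\sqrt b$. By (\ref{eq:F3}), $P(\mathcal H^c)\le Ce^{-c\sqrt b}$. On $\mathcal H$ we have $\hat\theta\in(\cC^+)^2$, so that $\bar m\le Cb/\hat\psi\le Cm$. In any case $\bar m\le bm$. Thus no count exceeds $N'=Cm(1+b1_{\mathcal H^c})$ in Phases 1 and 2. By H\"older's inequality, $\Vert N'\Vert_2\le Cb/\Delta^2$.

By Lemma \ref{lem:stat}(a), the index $i$ is certified whenever all counts are equal and exceed $\max\{\sigma,C(b+\ell)/\Delta^2\}$. Therefore
\[
\tau\le K\big(N'+\sigma+C(b+\ell)/\Delta^2+1\big),
\]
and the proposition follows.\hfill\IEEEQED

\subsection{Proof of Proposition \ref{prop:upper}}\label{app:upper}
We use a small constant $\epsilon$, and then a large constant $C_0$ that depends on $\epsilon$. By Proposition \ref{prop:rough} and $S\le\tau$, we always have $D^*E[\tau+\gamma S]\le C(b+\ell)$. This proves the proposition if $b<C_0\ell$. It also does so if $b\ge C_0\ell$ and $\beta>\epsilon b$, since then $b\le\epsilon^{-2}\beta^2/b$. So assume that
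\[
b\ge C_0\ell,\qquad\beta\le\epsilon b.
\]
In particular $b\ge C_0$ is large. From here on, $c$ and $C$ do not depend on $\epsilon$ or $C_0$.

Put $n_0=b/\Delta^2$, and fix a constant $H$ with $Hn_0\ge3b/D^*$. Let $\xi_k(n)=n(\bar x_k(n)-\mu_k)$, and define
\begin{align*}
\cG&=\big\{|\xi_k(n)|\le\epsilon\min\{n,\sqrt{bn}\}\text{ for all }k\text{ and }\sqrt b\le n\le Hn_0\big\},\\
V&=1+\frac\beta{\sqrt b}+\frac1{\sqrt{n_0}}\max_k\max_{\sqrt b\le n\le Hn_0}|\xi_k(n)|,\qquad\omega=\frac V{\sqrt b}.
\end{align*}
Doob's inequality gives
\begin{equation}\label{eq:V}
E[V^2]\le C(1+\beta^2/b).
\end{equation}
On $\cG$ we have $\omega\le C\epsilon$, provided that $C_0\ge\epsilon^{-2}$.

To bound $P(\cG^c)$, apply (\ref{eq:F3}) once to the range $\sqrt b\le n\le b$, and once to each block $[2^rb,2^{r+1}b]$, $r\ge0$, that starts below $Hn_0$. There are at most $Ce^\ell$ such blocks. For large $C_0$ we obtain
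\begin{equation}\label{eq:Gc}
P(\cG^c)\le Ce^{-c\epsilon^2\sqrt b}+Ce^{\ell-c\epsilon^2b}\le b^{-2}.
\end{equation}
Steps 1 to 3 are deterministic statements on $\cG$.

\emph{Step 1: the pilot.} Write $\psi=\psi(\theta)$. By Lemma \ref{lem:pilot}, the estimate from $m_0$ observations satisfies $|\hat\psi-\psi|\le C\epsilon\le1$. Since $\psi\le C$ and $b$ is large, it follows that $cb\le m_1\le b/(4\psi)$. For $m_r\le Hn_0$, the same lemma gives
\[
m_r|\hat\psi-\psi|\le C\big(\epsilon\Delta\sqrt{bm_r}+\epsilon^2b\big)\le C\epsilon b\le b/16.
\]
So Phase 1 does not end while $m_r\psi<b/16$, and it ends once $m_r\psi\ge3b/16$. All the sizes involved are at most $3b/(8\psi)\le Hn_0$. Hence $b/16\le m\psi\le3b/8$, which implies
\begin{equation}\label{eq:m}
cn_0\le m\le\frac38\,\frac{\lambda_kb}{D^*}\qquad\text{for all }k.
\end{equation}
The number of pilot rounds is at most $2+\log_2(m/m_1)\le C/\Delta^2$.

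For $m\le n\le Hn_0$, we have $|\bar x_k(n)-\mu_k|\le CV/\sqrt{n_0}=C\omega\Delta$. By Lemma \ref{lem:pilot} and (\ref{eq:lip}), $\hat\imath=i$ and
\begin{equation}\label{eq:acc}
|\hat\theta-\theta|+|\hat w-w|\le C\omega\Delta,\qquad|\hat\lambda-\lambda|+\Big|\frac{D^*(\hat\theta)}{D^*}-1\Big|\le C\omega.
\end{equation}

\emph{Step 2: the counts in Phase 2.} Define
\[
T_k(s)=\min\{n\ge m:Y_k(n)>y_k(s)\},\qquad R_k(s)=Y_k(T_k(s))-y_k(s).
\]
These are defined from the sequences $X_{k,l}$, whether or not the policy reads that far. The levels increase with $s$, so $N_k=T_k(s)$ at the end of round $s$.

Put $D_k=D(\mu_k\Vert w)$. This is $D^*$ for $k=i$, and $D^*/\kappa$ otherwise. We can write
\[
Y_k(n)=na_k+z_k\cdot\xi_k(n),\qquad a_k=D(\mu_k\Vert\hat w)-D(\mu_k\Vert\hat\mu_k),\qquad z_k=\eta(\hat\mu_k)-\eta(\hat w).
\]
By (\ref{eq:F1}) and (\ref{eq:acc}), $|a_k-D_k|\le C\omega\Delta^2$ and $|z_k|\le C\Delta$. Let $n_k(s)=\lambda_k(\bar b_i+s)/D^*$. Using also $\beta\le\omega b$, we get, for $m\le n\le Hn_0$ and $0\le s\le b$,
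\[
|Y_k(n)-nD_k|\le C\omega b,\qquad|y_k(s)-n_k(s)D_k|\le C\omega b.
\]
Now $(1-\epsilon)\lambda_kb/D^*\le n_k(s)\le2b/D^*$. In view of (\ref{eq:m}), for small $\epsilon$ the level is crossed strictly after $m$, and
\begin{equation}\label{eq:T}
|T_k(s)-n_k(s)|\le C\omega n_0.
\end{equation}
Rounding is absorbed here because $\omega n_0\ge\sqrt b/\Delta^2\ge c$. By (\ref{eq:m}) and (\ref{eq:acc}), we have $T_k(s)\le2.5\,b/D^*\le\bar m$. So the cap $\bar m$ is never reached.

\emph{Step 3: stopping.} Consider the time $n$ at the end of round $s$, and let $j\ne i$. All the counts lie between $cn_0$ and $Cn_0$. By (\ref{eq:weight}) and (\ref{eq:T}), $|N_i/(n-N_j)-t|\le C\omega$. Hence
\begin{equation}\label{eq:close}
|\theta^i-\theta|+|\theta^j-\Phi(\theta)|\le C\omega\Delta\le CV/\sqrt n.
\end{equation}
Thus Lemma \ref{lem:stat}(b) applies with $U=CV$ and with a constant $c_1$ that does not depend on $\epsilon$, once $\epsilon$ is small and $C_0$ is large. It gives $Z_{ij}(n)\ge G_j-CV^2$.

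Define
\[
W_j(\vartheta)=\log f_n(i,\vartheta)-\log f_n(j,\Phi(\vartheta)).
\]
By (\ref{eq:mle}), (\ref{eq:F1}), (\ref{eq:acc}) and (\ref{eq:close}),
\begin{equation}\label{eq:WG}
|W_j(\vartheta)-G_j|\le CV^2\qquad\text{for }\vartheta=\theta\text{ and for }\vartheta=\hat\theta.
\end{equation}
On the other hand, (\ref{eq:levels}) gives
\begin{equation}\label{eq:What}
W_j(\hat\theta)=\sum_{k\ne j}Y_k(N_k)=b_j+s+\sum_{k\ne j}R_k(s).
\end{equation}
Therefore $Z_{ij}(n)\ge b_j+s-CV^2$ for all $j\ne i$. On $\cG$ we have $CV^2\le b/2$ for small $\epsilon$. So the policy stops in Phase 2, at the end of some round $s^*\le CV^2$. By (\ref{eq:WG}) and (\ref{eq:What}), at time $\tau$ we have
\begin{equation}\label{eq:Wtau}
W_j(\theta)\le b_j+CV^2+\sum_kR_k(s^*).
\end{equation}
Each round of either phase contains at most $K$ switches, so
\begin{equation}\label{eq:S}
S\le C/\Delta^2+CV^2.
\end{equation}

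\emph{Step 4: the overshoots.} We use an inequality of Lorden \cite[Theorem 3]{Lorden}. If a random walk starts at zero and has i.i.d.\ steps $X$ with $E[X]>0$, then its overshoot $R$ on first exceeding any level $y\ge0$ satisfies
\[
E[R^3]\le\tfrac54E[(X^+)^4]/E[X].
\]

Let $\mathcal P$ be the event that $\hat\imath=i$ and that, for all $k$,
\[
D_k/2\le a_k\le2D_k,\qquad|z_k|\le C\Delta,\qquad Y_k(m)\le y_k(0),
\]
with $C$ as in Step 2. This event depends only on the pilot data, and it contains $\cG$. Given the pilot data, $Y_k(m+n)-Y_k(m)$ is a random walk. On $\mathcal P$, its steps have mean at least $c\Delta^2$ and fourth moment at most $C\Delta^4$. Hence $E[R_k(s)^31_{\mathcal P}]\le C$ for every $s$.

For each $s$, either $R_k(s)\le1+s$ or $R_k(s)\le R_k(s)^3/(1+s)^2$. So on $\cG$,
\[
R_k(s^*)\le1+s^*+\sum_{s\ge0}\frac{R_k(s)^3}{(1+s)^2},
\]
and consequently
\begin{equation}\label{eq:over}
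E[R_k(s^*)1_\cG]\le CE[V^2].
\end{equation}

\emph{Step 5: the expected cost.} Let $\bar W_n$ be the average of $W_j(\theta)$ over $j\ne i$ at time $n$. By (\ref{eq:equaliser}), each increment of $\bar W_n$ has conditional mean $D^*$, whichever process is observed. Its conditional variance is at most $C\Delta^2$. So $\Xi_n=\bar W_n-nD^*$ is a martingale. By optional stopping and Proposition \ref{prop:rough},
\[
E[\Xi_\tau]=0,\qquad E[\Xi_\tau^2]\le C\Delta^2E[\tau]\le Cb.
\]
Using (\ref{eq:Wtau}), (\ref{eq:over}), (\ref{eq:Gc}) and the Cauchy--Schwarz inequality,
\[
D^*E[\tau1_\cG]=E[\bar W_\tau1_\cG]+E[\Xi_\tau1_{\cG^c}]\le\bar b_i+CE[V^2]+C.
\]
By (\ref{eq:S}), $D^*E[S1_\cG]\le CE[V^2]$. Finally, by Proposition \ref{prop:rough} and (\ref{eq:Gc}),
\[
D^*E[(\tau+\gamma S)1_{\cG^c}]\le C\Delta^2\Vert\tau\Vert_2\,P(\cG^c)^{1/2}\le C.
\]
Adding these three bounds and applying (\ref{eq:V}) completes the proof.\hfill\IEEEQED

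\end{document}
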